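\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathscr P}
\newcommand{\EE}{\mathscr E}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf Uniform Hypercontractivity and Log-Sobolev Inequality for Non-equilibrium Kinetic Systems with Strong Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
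We characterize the kinetic mean field particle systems which are hypercontractive uniformly in the number $N$ of particles. For Lipschitz coefficients with a regular dependence on the measure, this happens if and only if the McKean--Vlasov limit is exponentially ergodic in the $L^2$-Wasserstein distance. Both properties are equivalent to uniform in $N$ exponential ergodicity in relative entropy and, for additive noise, to a uniform in $N$ log-Sobolev inequality. We assume no smallness of the interaction, no dissipativity and no gradient structure, and the noise coefficient may depend on the state and on the empirical measure. The key step is to show that a Wasserstein contraction with an additive error improves to hypercontractivity, with constants free of the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ particles with positions $X^i_t\in\R^d$ and velocities $Y^i_t\in\R^d$, driven by independent Brownian motions $W^i$ and coupled through their empirical measure:
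\begin{equation}\label{PS}
\left\{\begin{array}{l}
\dd X^i_t=Y^i_t\,\dd t,\\
\dd Y^i_t=b(Z^i_t,L_{Z_t})\,\dd t+\sigma(Z^i_t,L_{Z_t})\,\dd W^i_t,\qquad 1\le i\le N.
\end{array}\right.
\end{equation}
Here $Z^i_t=(X^i_t,Y^i_t)$, and $L_z=\frac1N\sum_{j=1}^N\delta_{z^j}$ for $z=(z^1,\dots,z^N)$. As $N\to\infty$, each particle follows the McKean--Vlasov SDE
\begin{equation}\label{MV}
\left\{\begin{array}{l}
\dd X_t=Y_t\,\dd t,\\
\dd Y_t=b(Z_t,\mathscr L_{Z_t})\,\dd t+\sigma(Z_t,\mathscr L_{Z_t})\,\dd W_t,
\end{array}\right.
\end{equation}
where $\mathscr L_Z$ is the law of $Z$. We ask when \eqref{PS} relaxes to its steady state $\mu^N$ in relative entropy at a rate which does not depend on $N$.

For equilibrium models, $\mu^N$ is a Gibbs measure, and hypocoercivity \cite{Villani} reduces the question to a uniform in $N$ log-Sobolev inequality. Such inequalities are known for weak interactions \cite{GLWZ}, for flat-convex energies \cite{CNZ,SW1}, and under a condition on a coarse-grained free energy \cite{BBD}. Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} conjectured that the log-Sobolev constant of $\mu^N$ converges to the Polyak--\L ojasiewicz (P\L) constant of the mean field free energy. Under the P\L\ condition, S.~Wang \cite{SW2} obtained inequalities with an additive defect of order one. Monmarch\'e \cite{M2} recently proved that a P\L\ inequality, together with uniqueness of the minimizer, yields a uniform log-Sobolev inequality when the non-convex part of the energy depends on finitely many moments. All these works use the free energy and the formula for $\mu^N$.

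Out of equilibrium neither is available. For functional inequalities and Wasserstein contraction in this situation, see \cite{MW,HKR,M1,Lu}. The work closest to ours is that of Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}. Their Theorem 2.8 gives hypercontractivity, a log-Sobolev inequality, and exponential ergodicity in entropy and in $\W_2$ for \eqref{PS}, all uniformly in $N$. It needs three conditions: the drift is dissipative between any two distant points, the interaction is small, and $\sigma$ is constant. They point out that the last restriction comes from the lack of a Harnack inequality for kinetic SDEs with multiplicative noise. For strong non-gradient interactions, stability of the limit equation has been used to prove weak propagation of chaos uniformly in time \cite{DT} and exponentially long confinement of the empirical measure \cite{CC}. These results concern the empirical measure, and do not give a relaxation rate for the joint law of the particles.

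We replace the three conditions of \cite{HKMR} by one which is necessary and sufficient. For a large class of Lipschitz coefficients, \emph{\eqref{PS} is hypercontractive uniformly in $N$ if and only if \eqref{MV} is exponentially ergodic in $\W_2$}. This is a non-equilibrium form of the qualitative part of the conjecture of \cite{DGPS}. In the gradient case with bounded Hessians, it also removes the finite-dimensionality restriction of \cite{M2} for pair interactions. Two limitations should be stated. We do not identify optimal constants. For non-constant $\sigma$ we obtain hypercontractivity, entropy decay and Talagrand's inequality, but not the log-Sobolev inequality.

The proof in \cite{HKMR} compares \eqref{PS} with independent particles by Girsanov's transform. This needs a weak interaction, and it is impossible when $\sigma$ depends on the empirical measure, as the two path laws are then singular in general. We compare the two systems in $\W_2$ only, and allow an error which is large but bounded in $N$. We then show that such an error can always be removed. Estimates with a defect of order one were exploited in the gradient case in \cite{SW1,SW2}; in \cite{SW1} the defect is removed by a separately proved Poincar\'e inequality. Here the spectral gap follows from the defective estimate itself.

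\bigskip

Section \ref{sec:main} contains the statements. Theorem \ref{T1} is the dimension-free criterion for classical kinetic SDEs, Theorem \ref{T2} is the equivalence above, and Theorem \ref{T3} treats weak interactions with no regularity beyond a $\W_2$-Lipschitz bound. The proofs are given in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

We write $\PP$ for the probability measures on the Euclidean space at hand, and $\PP_2$ for those with $\|\rho\|_2^2:=\rho(|\cdot|^2)<\infty$. The $L^p$-Wasserstein distance for the Euclidean norm is $\W_p$, and $\Ent(\rho|\mu)$ is the relative entropy. For $f\ge0$, let $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$. The drift takes values in $\R^d$ and the noise coefficient in $\R^d\otimes\R^n$. We collect them as $\Theta=(b,\sigma)$, with $|\Theta|^2=|b|^2+\|\sigma\|_{HS}^2$.

\subsection{Exponential ergodicity for classical kinetic SDEs}

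Consider on $\R^{2d}$ the equation
\begin{equation}\label{SDE}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=b(Z_t)\,\dd t+\sigma(Z_t)\,\dd W_t,
\end{equation}
under the following assumption.
\begin{enumerate}
\item[{\bf(A)}] There exist $K>0$ and $0<\delta_2\le\delta_1$ such that $|\Theta(z)-\Theta(z')|\le K|z-z'|$ and $\delta_2\le(\sigma\sigma^*)(z)\le\delta_1$ for all $z,z'$.
\end{enumerate}
Let $P_t$ be the semigroup, and $P_t^*\rho$ the law of $Z_t$ when $Z_0$ has law $\rho$.

\begin{thm}\label{T1}
Assume {\bf(A)}. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There exist $\pi\in\PP_2$, $T>0$, $\theta\in(0,1)$ and $D\ge0$ such that
\begin{equation}\label{def}
\W_2(P_T^*\rho,\pi)\le\theta\,\W_2(\rho,\pi)+D,\qquad\rho\in\PP_2.
\end{equation}
\item[(b)] There exist an invariant $\mu\in\PP_2$ and $t_1>0$ such that $\|P_{t_1}\|_{L^2(\mu)\to L^4(\mu)}=1$.
\item[(c)] There exist an invariant $\mu\in\PP_2$ and $c,\lambda>0$ such that
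\[\Ent(P_t^*\rho|\mu)\le c\e^{-2\lambda t}\Ent(\rho|\mu),\qquad t\ge0,\ \rho\in\PP.\]
\item[(d)] There exist an invariant $\mu\in\PP_2$ and $c,\lambda>0$ such that
\[\W_2(P_t^*\rho,\mu)\le c\e^{-\lambda t}\W_2(\rho,\mu),\qquad t\ge0,\ \rho\in\PP_2.\]
\end{enumerate}
In this case $\mu$ is the only invariant probability measure, $\W_2(\mu,\pi)\le D/(1-\theta)$, and
\begin{equation}\label{Tal}
\W_2(\rho,\mu)^2\le C_{\rm Tal}\,\Ent(\rho|\mu),\qquad\rho\in\PP.
\end{equation}
If $\sigma$ is constant, (a)--(d) are also equivalent to:
\begin{enumerate}
\item[(e)] There exist an invariant $\mu\in\PP_2$ and $C_{\rm LS}>0$ such that $\Ent_\mu(f^2)\le C_{\rm LS}\,\mu(|\nabla f|^2)$ for all $f\in C_b^1$.
\end{enumerate}
In each implication, the constants in the conclusion depend only on $K,\delta_1,\delta_2$ and the numerical constants in the hypothesis. They do not depend on $d$, $n$, $\pi$ or $\mu$.
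\end{thm}

In a fixed dimension the criterion is deterministic. Let $\varphi_t$ be the flow of $\dot x=y$, $\dot y=b(x,y)$.

\begin{cor}\label{C1}
Under {\bf(A)}, statements (a)--(d) hold if and only if there exist $T>0$, $\theta\in(0,1)$ and $D\ge0$ such that
\begin{equation}\label{ODE}
|\varphi_T(z)|\le\theta|z|+D,\qquad z\in\R^{2d}.
\end{equation}
\end{cor}

\begin{rem}\label{R1}
Condition \eqref{ODE} holds if some $C^1$ function $H$, comparable to $1+|z|^2$, satisfies $\frac{\dd}{\dd t}H\le-aH+C$ along the flow with $a>0$. The partial dissipativity condition of \cite{HKMR} asks that a positive definite quadratic form in $z-\bar z$ decrease along the flow, at a rate of at least a multiple of $|z-\bar z|^2$, whenever $|z-\bar z|\ge R$. Taking $\bar z=0$ gives such an $H$. So Corollary \ref{C1} extends \cite[Theorem 2.3]{HKMR} to multiplicative noise, under the weakest possible stability condition.
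\end{rem}

\subsection{Uniform in $N$ exponential ergodicity for mean field particle systems}

Now let $\Theta$ be defined on $\R^{2d}\times\PP_2$. We use two assumptions.
\begin{enumerate}
\item[{\bf(C1)}] There exist $K_b,K_I>0$ and $0<\delta_2\le\delta_1$ such that $\delta_2\le\sigma\sigma^*\le\delta_1$ and
\[|\Theta(z,m)-\Theta(z',m')|\le K_b|z-z'|+K_I\W_2(m,m').\]
\item[{\bf(C2)}] The last bound holds with $\W_1$ in place of $\W_2$. Moreover, there exists $K_S$ such that for all $N$, all $z\in\R^{2d}$ and all independent square integrable $\xi^1,\dots,\xi^N$ in $\R^{2d}$,
\begin{equation}\label{bias}
|\E\Theta(z,L_\xi)-\Theta(z,\E L_\xi)|\le K_S\frac{1+v(\xi)}{\sqrt N},\qquad v(\xi):=\frac1N\sum_{j=1}^N\E|\xi^j-\E\xi^j|^2.
\end{equation}
\end{enumerate}
No constant is required to be small. Condition {\bf(C2)} holds whenever
\[\Theta(z,m)=F\Big(z,\int\Phi(z,z')\,m(\dd z')\Big),\]
with $F$ Lipschitz and $\Phi$ a Lipschitz map into a separable Hilbert space. Indeed, by independence, the left side of \eqref{bias} is then at most $\mathrm{Lip}(F)\mathrm{Lip}(\Phi)\sqrt{v(\xi)/N}$. This covers all Lipschitz pair interactions.

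Under {\bf(C1)}, equation \eqref{MV} is well-posed in $\PP_2$, and we write $S_tm$ for the law at time $t$ of the solution with initial law $m$. Since $\W_2(L_z,L_{z'})\le|z-z'|/\sqrt N$, the system \eqref{PS} is an equation of type \eqref{SDE} on $\R^{2dN}$ which satisfies {\bf(A)} with $K=K_b+K_I$. Let $P_t^N$ be its semigroup.

\begin{thm}\label{T2}
Assume {\bf(C1)} and {\bf(C2)}. The following statements are equivalent. In (ii)--(v) it is understood that for every $N\ge1$, $P^N_t$ has an invariant measure $\mu^N\in\PP_2$, and that the positive constants $t_1,c,\lambda,C_{\rm LS}$ do not depend on $N$.
\begin{enumerate}
\item[(i)] There exist $\nu\in\PP_2$ and $c,\lambda>0$ such that
\begin{equation}\label{E}
\W_2(S_tm,\nu)\le c\e^{-\lambda t}\W_2(m,\nu),\qquad t\ge0,\ m\in\PP_2.
\end{equation}
\item[(ii)] $\|P^N_{t_1}\|_{L^2(\mu^N)\to L^4(\mu^N)}=1$.
\item[(iii)] $\Ent((P_t^N)^*\rho|\mu^N)\le c\e^{-2\lambda t}\Ent(\rho|\mu^N)$ for all $t\ge0$ and $\rho\in\PP$.
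\item[(iv)] $\W_2((P_t^N)^*\rho,\mu^N)\le c\e^{-\lambda t}\W_2(\rho,\mu^N)$ for all $t\ge0$ and $\rho\in\PP_2$.
\end{enumerate}
If $\sigma$ is constant, they are also equivalent to:
\begin{enumerate}
\item[(v)] $\Ent_{\mu^N}(f^2)\le C_{\rm LS}\,\mu^N(|\nabla f|^2)$ for all $f\in C_b^1$.
\end{enumerate}
When (i)--(iv) hold, $\mu^N$ is unique, it satisfies \eqref{Tal} uniformly in $N$, and
\[\sup_{N\ge1}\W_2(\mu^N,\nu^{\otimes N})<\infty.\]
\end{thm}

Assumption {\bf(C2)} is needed only to pass from (i) to the other statements. For weak interactions it can be dropped.

\begin{thm}\label{T3}
Assume {\bf(C1)}, and that the flow of $\dot x=y$, $\dot y=b(x,y,\delta_0)$ satisfies \eqref{ODE}. There exists $K_*>0$, depending only on $d,n,K_b,\delta_1,\delta_2,T,\theta,D$, such that (i)--(iv) hold whenever $K_I\le K_*$. If $\sigma$ is constant, (v) holds as well.
\end{thm}

By Remark \ref{R1}, Theorem \ref{T3} applies under the assumptions of \cite[Theorem 2.8]{HKMR}, and it also covers the noise coefficients $\sigma(L_{Z_t})$ left open there. The next two examples illustrate the range of Theorem \ref{T2} and the role of \eqref{bias}.

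\begin{exa}\label{E1}
Let $V\in C^2(\R^d)$ have a bounded Hessian and satisfy $\la x,\nabla V(x)\ra\ge a|x|^2-C$ with $a>0$. Let $\gamma>0$, and let $F:\R^d\to\R^d$ be Lipschitz with $\la F(v),v\ra\le\kappa|v|^2$ for some $\kappa<\gamma$. Writing $\bar y(m)$ for the mean velocity under $m$, take
\[b(x,y,m)=-\nabla V(x)-\gamma y+F(\bar y(m)),\qquad\sigma=\sqrt{2\gamma}\,I_d.\]
Then (i)--(v) hold. The friction may be small, $V$ may have many wells, and $F$ may be non-gradient with an arbitrarily large Lipschitz constant. The choice $F(v)=\kappa v$ gives the alignment force $-\kappa(y-\bar y)$ with residual friction $\gamma-\kappa$. The threshold is sharp: for this $F$ and $V=|x|^2/2$, the mean position solves $\ddot x=-x+(\kappa-\gamma)\dot x$, so (i) fails if $\kappa\ge\gamma$.
\end{exa}

\begin{exa}\label{E2}
Let $d\ge2$ and let $\nu$ be the standard Gaussian measure on $\R^{2d}$. Let $r(m)$ be the $\W_1$-distance from $\nu$ to the centered translate of $m$, and let $\bar x_1(m)$ be the mean of the first position coordinate. Take $\sigma=\sqrt2\,I_d$ and
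\[b(x,y,m)=-x-y+F(m)e_1,\qquad F(m)=\max\{-r(m),\min\{3\bar x_1(m),r(m)\}\}.\]
These coefficients are $\W_1$-Lipschitz and (i) holds, but (ii)--(v) fail. Thus \eqref{bias} cannot be removed from Theorem \ref{T2}.
\end{exa}

\subsection{First order systems and the gradient case}

Theorems \ref{T1}, \ref{T2} and \ref{T3} hold in the same form for first order equations $\dd Z_t=b\,\dd t+\sigma\,\dd W_t$ on $\R^d$, with $\varphi_t$ the flow of $b$. The form of the equation matters only in Lemma \ref{Har}, which we prove in both cases.

Let $V\in C^2(\R^d)$ and a symmetric $\Psi\in C^2(\R^d\times\R^d)$ have bounded Hessians. Set $b(x,m)=-\nabla V(x)-\int\nabla_x\Psi(x,x')\,m(\dd x')$ and
\[\mathscr F(m)=\int m\log m+m(V)+\tfrac12m^{\otimes2}(\Psi),\qquad \mathscr I(m)=\int|\nabla\log m-b(\cdot,m)|^2\,\dd m.\]
Let $H_N(x)=\sum_iV(x^i)+\frac1{2N}\sum_{i,j}\Psi(x^i,x^j)$, and assume that $\e^{-H_N}$ is integrable for every $N$.

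\begin{cor}\label{C2}
If $\mathscr F$ has a unique minimizer $\nu$ in $\PP_2$, and $2\lambda(\mathscr F-\mathscr F(\nu))\le\mathscr I$ on $\PP_2$ for some $\lambda>0$, then the Gibbs measures proportional to $\e^{-H_N}$ satisfy a log-Sobolev inequality uniformly in $N$.
\end{cor}

In contrast with \cite{M2}, the interaction may have infinitely many concave modes; the price is the bound on the Hessians. Uniqueness of the minimizer cannot be dropped, as shown in \cite{M2}.

\section{Proof of the Main Theorems}\label{sec:proofs}

For a random vector we write $\|Z\|=(\E|Z|^2)^{1/2}$. Suppose that $Z$ solves \eqref{SDE}, and that $Z'$ solves the same equation with the same Brownian motion, but with $\Theta(Z'_s)+G_s$ in place of $\Theta(Z_s')$ for a progressively measurable $G$. It\^o's formula and Gronwall's lemma give
\begin{equation}\label{comp}
\|Z_t-Z'_t\|^2\le C_t\Big(\|Z_0-Z_0'\|^2+\int_0^t\|G_s\|^2\,\dd s\Big).
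\end{equation}
Here $C_t$ is increasing in $t$ and otherwise depends only on $K$. Only the Lipschitz bound is used, so $\Theta$ may depend on time. We also use the variational formula
\begin{equation}\label{DV}
\Ent(\rho|\mu)=\sup_{\phi\ \text{bounded}}\{\rho(\phi)-\log\mu(\e^\phi)\}.
\end{equation}

We begin with two lemmas. The first is a Harnack inequality in the sense of F.-Y.~Wang \cite{W97}. Its proof follows his coupling with a singular drift for elliptic equations with multiplicative noise \cite{W11}. For kinetic equations with additive noise, see \cite{GW}, and \cite{ACZ} for a time-dependent feedback of the kind used here.

\begin{lem}\label{Har}
Assume {\bf(A)}. There exist $p_0\ge2$ and $C_0>0$, depending only on $K,\delta_1,\delta_2$, such that for all bounded measurable $f\ge0$,
\begin{equation}\label{har}
(P_tf(z'))^p\le P_tf^p(z)\exp\big(C_0t^{-3}|z-z'|^2\big),\qquad p\ge p_0,\ t\in(0,1].
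\end{equation}
Consequently,
\begin{equation}\label{loghar}
\Ent(P_t^*\rho|P_t^*\rho')\le C_0t^{-3}\W_2(\rho,\rho')^2,\qquad t\in(0,1].
\end{equation}
If $\sigma$ is constant, then in addition
\begin{equation}\label{har1}
\log P_1f(z')\le\frac1p\log P_1f^p(z)+\frac{C_0|z-z'|^2}{p-1},\qquad p>1.
\end{equation}
\end{lem}

\begin{proof}
Let $Z'$ solve \eqref{SDE} from $z'$. For $s\in[0,t)$ put $\tau=t-s$, and let $Z$ start from $z$ and solve
\[\dd X=Y\dd s,\qquad\dd Y=(b(Z)+v)\,\dd s+\sigma(Z)\,\dd W,\]
where
\[\alpha=\frac{X-X'}\tau,\qquad\beta=Y-Y'+2\alpha,\qquad v=\frac{\alpha-3\beta}\tau.\]
This equation has Lipschitz coefficients on compact subintervals of $[0,t)$. With $\Delta b=b(Z)-b(Z')$ and $\Delta\sigma=\sigma(Z)-\sigma(Z')$, we have
\[\dd\alpha=\frac{\beta-\alpha}\tau\dd s,\qquad\dd\beta=\Big(\Delta b-\frac{\alpha+\beta}\tau\Big)\dd s+\Delta\sigma\,\dd W.\]
Let $U=|\alpha|^2+|\beta|^2$. Then $|Z-Z'|^2\le6U$, $|v|^2\le10U/\tau^2$ and $U_0\le9t^{-2}|z-z'|^2$. With $\kappa=5K+6K^2$, It\^o's formula gives
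\[\dd U\le\Big(\kappa-\frac2\tau\Big)U\dd s+2\la\beta,\Delta\sigma\,\dd W\ra.\]
In the first order case, take $v=-(Z-Z')/\tau$ and $\beta=Z-Z'$, $U=|\beta|^2$. The same four inequalities hold.

Put $I_s=\int_0^s\e^{-\kappa r}U_r(t-r)^{-2}\dd r$. Applying the last inequality to $\e^{-\kappa s}U/\tau\ge0$, we get
\[I_s\le U_0/t+M_s,\qquad\la M\ra_s\le16\delta_1I_s,\]
where $M$ is a local martingale and we used $\|\Delta\sigma\|_{\rm op}\le2\sqrt{\delta_1}$. For $a=1/(16\delta_1)$ it follows that $\frac a2I_s\le aU_0/t+aM_s-\frac{a^2}2\la M\ra_s$. Hence $\E\e^{aI_t/2}\le\e^{aU_0/t}$.

Let $u=\sigma^*(\sigma\sigma^*)^{-1}(Z)v$, so that $\sigma(Z)u=v$ and $\int_0^t|u|^2\dd s\le10\e^\kappa I_t/\delta_2$. We have found $a',C>0$, depending only on $K,\delta_1,\delta_2$, such that
\begin{equation}\label{expu}
\E\exp\Big(a'\int_0^t|u|^2\dd s\Big)\le\exp\big(Ct^{-3}|z-z'|^2\big).
\end{equation}
Since $v$ is a.s.\ integrable and $\sigma$ is bounded, $Z$ extends continuously to time $t$. Since $I_t<\infty$, we have $Z_t=Z'_t$ a.s.

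Let $R=\exp(-\int_0^t\la u,\dd W\ra-\frac12\int_0^t|u|^2\dd s)$. Switch off the control when $\int_0^s|u|^2\dd r$ reaches $k$, apply Girsanov's theorem, and let $k\to\infty$. Fatou's lemma gives $\E[Rf^p(Z_t)]\le P_tf^p(z)$. By H\"older's inequality, with $\vv=1/(p-1)$,
\[(P_tf(z'))^p=(\E f(Z_t))^p\le P_tf^p(z)\,(\E R^{-\vv})^{p-1}.\]
By the Cauchy--Schwarz inequality, $(\E R^{-\vv})^2\le\E\exp((2\vv^2+\vv)\int_0^t|u|^2\dd s)$. Choose $p_0$ such that $2\vv^2+\vv\le a'$ for $p=p_0$. Then \eqref{expu} gives \eqref{har} for $p=p_0$. For $p>p_0$, apply this case to $f^{p/p_0}$ and use Jensen's inequality.

Applying \eqref{har} to $f^{1/p}$ and using Jensen's inequality again, we get
\[P_t\log f(z')\le\log P_tf(z)+C_0t^{-3}|z-z'|^2.\]
Integration against an optimal coupling and \eqref{DV} give \eqref{loghar}. If $\sigma$ is constant, then $M=0$, so $\int_0^1|u|^2\dd s\le C|z-z'|^2$ a.s.\ for $t=1$. Thus $\E R^{-\vv}\le\exp(\frac C2\vv(1+\vv)|z-z'|^2)$ for all $\vv>0$, which gives \eqref{har1}.
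\end{proof}

Call a measurable function \emph{regular} if its values lie in a compact subinterval of $(0,\infty)$. The next lemma is the Girsanov argument of Djellout, Guillin and Wu \cite{DGW}.

\begin{lem}\label{Fol}
Assume {\bf(A)}. For $t>0$, a regular $f$ and $\rho\in\PP_2$, define
\[\rho'(\phi)=\int\frac{P_t(f\phi)}{P_tf}\,\dd\rho,\qquad\EE=\rho'(\log f)-\rho(\log P_tf).\]
Then $\W_2(\rho',P_t^*\rho)^2\le C'_t\EE$, where $C_t'=2\delta_1C_t$. If $\mu$ is invariant, then $\Ent(\rho'|\mu)\le\Ent(\rho|\mu)+\EE$.
\end{lem}

\begin{proof}
Let $Z_0$ have law $\rho$ under $\mathbb P$, use the filtration generated by $Z_0$ and $W$, and set $\dd\mathbb Q=\frac{f(Z_t)}{P_tf(Z_0)}\dd\mathbb P$. Under $\mathbb Q$, the variables $Z_0$ and $Z_t$ have laws $\rho$ and $\rho'$, and $\Ent(\mathbb Q|\mathbb P)=\EE$. By martingale representation and Girsanov's theorem, there is a process $u$ such that $\tilde W=W-\int_0^\cdot u\,\dd s$ is a $\mathbb Q$-Brownian motion and $\E_{\mathbb Q}\int_0^t|u|^2\dd s=2\EE$. Under $\mathbb Q$, compare $Z$ with the solution of \eqref{SDE} driven by $\tilde W$ and started at $Z_0$. Estimate \eqref{comp} with $G=(\sigma(Z)u,0)$ gives the first claim. The entropy of $\mathbb Q$ relative to the process started from $\mu$ is $\Ent(\rho|\mu)+\EE$, and projecting on $Z_t$ gives the second.
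\end{proof}

Let $\mu\in\PP_2$ be invariant, and write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. We use Lemma \ref{Fol} in two ways. If $f$ is a regular probability density and $\rho=(P_tf)\mu$, then $\rho'=f\mu$ and $\EE=\Ent_\mu(f)-\Ent_\mu(P_tf)$. Hence
\begin{equation}\label{back}
\W_2\big(f\mu,P_t^*((P_tf)\mu)\big)^2\le C_t'\,\Ent_\mu(f).
\end{equation}
If instead $\rho$ is proportional to $(P_tf)^q\mu$, then $\Ent(\rho|\mu)=q\rho(\log P_tf)-q\log\|P_tf\|_q$. Hence
\begin{equation}\label{var}
\log\|P_tf\|_q=\rho'(\log f)-\EE-\frac1q\Ent(\rho|\mu).
\end{equation}
Representations of this kind are a known route to functional inequalities; see \cite{Lehec}, and \cite{LL} for controlled paths in the equilibrium kinetic case.

\subsection{Proof of Theorem \ref{T1}}

Clearly (d) implies (a), with $\pi=\mu$ and $D=0$. Steps 1--4 show that (a) implies (b). Step 5 shows that (b) implies (c), and that (c) implies \eqref{Tal} and (d). Step 6 deals with (e). No constant below depends on the dimension.

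\medskip
{\bf Step 1: The invariant measure.} By \eqref{har}, the measures $P_t^*\delta_z$, $z\in\R^{2d}$, are mutually equivalent for each $t>0$. So $P_t$ has at most one invariant probability measure, since two different ones would produce two mutually singular ones.

Assume (a). The set $\{\rho:\W_2(\rho,\pi)\le D/(1-\theta)\}$ is convex, weakly compact and stable under $P_T^*$. As $P_T$ is Feller, this set contains a $P_T$-invariant measure $\mu$. Each $P_s^*\mu$ is also $P_T$-invariant, so it equals $\mu$. Iterating \eqref{def} and setting $D_1=2D/(1-\theta)$, we get
\begin{equation}\label{def1}
\W_2(P_{kT}^*\rho,\mu)\le\theta^k\W_2(\rho,\mu)+D_1,\qquad k\ge1.
\end{equation}

\medskip
{\bf Step 2: A defective Talagrand inequality.} Let $f$ be a regular probability density, and put $w_k=\W_2((P_{kT}f)\mu,\mu)$. Apply \eqref{back} to $P_{kT}f$ with $t=T$. Since $\Ent_\mu(P_{kT}f)\le\Ent_\mu(f)$, \eqref{def1} gives
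\[w_k\le\theta w_{k+1}+D_1+\sqrt{C_T'\Ent_\mu(f)}.\]
The sequence $(w_k)$ is bounded, because $f$ is bounded and $\mu\in\PP_2$. Iterating, we obtain
\begin{equation}\label{dT}
\W_2(\rho,\mu)^2\le A\big(1+\Ent(\rho|\mu)\big),\qquad A=\frac{D_1^2+C_T'}{(1-\theta)^2},
\end{equation}
for $\rho=f\mu$. Truncation of the density and lower semicontinuity of $\W_2$ extend this to all $\rho$.

\medskip
{\bf Step 3: Hyperboundedness.} Choose $k$ such that $3C_0A\theta^{2k}\le\frac12$, put $t=kT$, and then choose an integer $p\ge\max\{4,p_0,3C_0C_t'\}$. Let $f$ be regular. Apply Lemma \ref{Fol} to the function $P_1f$, with $\rho$ proportional to $(P_{t+1}f)^{2p}\mu$, and write $H=\Ent(\rho|\mu)$. By that lemma, \eqref{def1} and \eqref{dT},
\[C_0\W_2(\rho',\mu)^2\le3C_0\big(C_t'\EE+\theta^{2k}A(1+H)+D_1^2\big)\le p\EE+\frac H2+\log M,\]
where $\log M=\frac12+3C_0D_1^2$. Take logarithms in \eqref{har} at time $1$, and integrate against an optimal coupling of $\rho'$ and $\mu$. By Jensen's inequality,
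\[\rho'(\log P_1f)\le\log\|f\|_p+\frac{C_0}p\W_2(\rho',\mu)^2\le\log\|f\|_p+\EE+\frac H{2p}+\frac{\log M}p.\]
Insert this into \eqref{var} with $q=2p$. The terms $\EE$ and $H$ cancel, and we find $\|P_{t+1}\|_{p\to2p}\le M^{1/p}$.

Interpolate with $\|P_{t+1}\|_{1\to1}=1$. For $r\in[2,4]$ the interpolation parameter $(1-\frac1r)/(1-\frac1p)$ lies in $[\frac12,1]$, so the Riesz--Thorin theorem gives $\|P_{t+1}\|_{r\to r'}\le M^{1/p}$ for $\frac1{r'}=\frac1r-\frac1{4p}$. After $p$ applications,
\begin{equation}\label{hb}
\|P_s\|_{2\to4}\le M,\qquad s:=p(t+1).
\end{equation}

\medskip
{\bf Step 4: Spectral gap and hypercontractivity.} We combine \eqref{hb} with a uniform positivity estimate, in the manner of Aida and Hino \cite{Aida,Hino}. Let $0\le g\le1$ with $a=\mu(g)>0$, and let $\rho=a^{-1}(P_1g)\mu$. Then $\Ent(\rho|\mu)\le\log\frac1a$ and $\rho(\log P_1g)=\log a+\Ent(\rho|\mu)\ge\log a$. Since $g^{p_0}\le g$, \eqref{har} gives
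\[\log P_1g(z)\ge p_0\log P_1g(z')-C_0|z-z'|^2.\]
Integrating against an optimal coupling of $\mu$ and $\rho$, and using \eqref{dT}, we get
\[\mu(\log P_1g)\ge-\Lambda(a),\qquad\Lambda(a):=C_0A+(p_0+C_0A)\log\tfrac1a.\]
By Jensen's inequality, any $g_\pm$ with values in $[0,1]$ and $\mu(g_\pm)\ge a$ therefore satisfy
\begin{equation}\label{pos}
\mu(P_1g_+\,P_1g_-)\ge\e^{-2\Lambda(a)}.
\end{equation}

Let $\mu(f)=0$, $\|f\|_2=1$ and $h=P_sf$. If $\|h\|_2^2\le\frac12$, then $\|P_{s+1}f\|_2^2\le\frac12$. Otherwise H\"older's inequality and \eqref{hb} give
\[\mu(h^+)=\mu(h^-)=\frac{\|h\|_1}2\ge\frac{\|h\|_2^3}{2\|h\|_4^2}\ge a_0:=\frac1{6M^2}.\]
Put $\ell=2/a_0$ and $g_\pm=\min\{h^\pm/\ell,1\}\le h^\pm$. Since $\mu((h^\pm-\ell)^+)\le\|h\|_2^2/\ell\le a_0/2$, we have $\mu(g_\pm)\ge a_0^2/4$. By \eqref{pos},
\[\|P_{s+1}f\|_2^2=\|P_1h^+\|_2^2+\|P_1h^-\|_2^2-2\mu(P_1h^+P_1h^-)\le1-2\e^{-2\Lambda(a_0^2/4)}.\]
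So $P_{s+1}$ is a strict contraction on centered functions in $L^2(\mu)$, with a controlled norm. Together with \eqref{hb}, this gives $t_1$ such that $\|P_{t_1}g\|_4\le\frac12\|g\|_2$ whenever $\mu(g)=0$.

We conclude by Glimm's argument \cite{Glimm}. For $f=a+g$ with $\mu(g)=0$, put $G=P_{t_1}g$. Using $4|aG^3|\le2a^2G^2+2G^4$,
\[\|P_{t_1}f\|_4^4\le a^4+8a^2\|G\|_4^2+3\|G\|_4^4\le(a^2+\|g\|_2^2)^2=\|f\|_2^4.\]
This is (b).

\medskip
{\bf Step 5: Entropy and Wasserstein decay.} We recall why hypercontractivity contracts entropy; see \cite[Proposition 2.3]{W17}. Let $Q$ be a Markov operator preserving $\mu$, with adjoint $Q^\dagger$ and $\|Q\|_{p\to q}\le1$. For a probability density $g$ and a bounded $\phi$, \eqref{DV} and Jensen's inequality give
\[\mu(\phi Q^\dagger g)=\mu(gQ\phi)\le\frac1q\Ent_\mu(g)+\log\|Q\e^\phi\|_q\le\frac1q\Ent_\mu(g)+\frac1p\log\mu(\e^{p\phi}).\]
Hence $\Ent_\mu(Q^\dagger g)\le\frac pq\Ent_\mu(g)$. Under (b), we apply this to $P_{t_1}:L^2\to L^4$ and to $P_{t_1}^\dagger:L^{4/3}\to L^2$, and obtain
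\begin{equation}\label{ent}
\Ent(P_{t_1}^*\rho|\mu)\le\tfrac12\Ent(\rho|\mu),\qquad\Ent_\mu(P_{t_1}g)\le\tfrac23\Ent_\mu(g).
\end{equation}
The first inequality and the monotonicity of entropy give (c).

Now assume (c), and fix $t$ with $c\e^{-2\lambda t}\le\frac14$. For a regular probability density $f_0$, let $f_{k+1}=P_t^\dagger P_tf_k$. These densities obey the same upper and lower bounds as $f_0$, and $\Ent_\mu(f_k)\le4^{-k}\Ent_\mu(f_0)$. Therefore $f_k\mu\to\mu$ in total variation, and hence in $\W_2$. By \eqref{back},
\[\W_2(f_0\mu,\mu)\le\sum_{k\ge0}\W_2(f_k\mu,f_{k+1}\mu)\le2\sqrt{C_t'\Ent_\mu(f_0)}.\]
By approximation, \eqref{Tal} follows. For $t\ge1$, we combine \eqref{Tal}, (c) and \eqref{loghar}:
\[\W_2(P_t^*\rho,\mu)^2\le C_{\rm Tal}\,c\,\e^{-2\lambda(t-1)}\Ent(P_1^*\rho|\mu)\le C_{\rm Tal}\,c\,C_0\e^{-2\lambda(t-1)}\W_2(\rho,\mu)^2.\]
For $t\le1$ we use \eqref{comp}. This proves (d).

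\medskip
{\bf Step 6: The log-Sobolev inequality.} Let $\sigma$ be constant, and assume (b). The Euler approximation of $Z_{t_1}$ started at $z$ is a function of independent standard Gaussian variables, with Lipschitz constant at most $\ell=\sqrt{\delta_1t_1}\,\e^{(1+K)t_1}$. We apply the Gaussian log-Sobolev inequality and let the step size tend to zero. This gives $\Ent_{P_{t_1}^*\delta_z}(f^2)\le2\ell^2P_{t_1}|\nabla f|^2(z)$ for $f\in C_b^1$. By \eqref{ent} and invariance,
\[\tfrac13\Ent_\mu(f^2)\le\Ent_\mu(f^2)-\Ent_\mu(P_{t_1}f^2)=\int\Ent_{P_{t_1}^*\delta_z}(f^2)\,\mu(\dd z)\le2\ell^2\mu(|\nabla f|^2).\]

Conversely, assume (e). Let $f$ be regular and continuous, and set $g=P_1f$ and $\eta=P_1(f\log f)/g-\log g$. The function $\eta$ is bounded and continuous, and
\[\tfrac1p\log P_1f^p=\log g+(p-1)\eta+O((p-1)^2)\]
uniformly in space as $p\downarrow1$. Take $p=1+r|z-z'|$ in \eqref{har1}, let $z'\to z$, and optimize in $r>0$. We find that $g$ is Lipschitz, with $|\nabla\log g|^2\le4C_0\eta$ a.e.

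Let $q>2$, let $\rho$ be proportional to $g^q\mu$, and put $H=\Ent(\rho|\mu)$. In Lemma \ref{Fol} with $t=1$ we have $\EE=\rho(\eta)$. Applying (e) to mollifications of $g^{q/2}$ gives $H\le C_{\rm LS}C_0q^2\EE$. By \eqref{DV} and Lemma \ref{Fol}, $\rho'(\log f)\le\log\|f\|_2+\frac12(H+\EE)$. So \eqref{var} yields
\[\log\|g\|_q\le\log\|f\|_2+\Big(\frac12-\frac1q\Big)H-\frac\EE2\le\log\|f\|_2,\]
provided that $C_{\rm LS}C_0q(q-2)\le1$. Thus $\|P_1\|_{2\to q}\le1$ for such a $q>2$. Jensen's inequality gives $\|P_1\|_{r\to rq/2}\le1$ for all $r\ge2$, and iteration gives (b). \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Let $Z$ start at $z$. By \eqref{comp}, $\|Z_T-\varphi_T(z)\|^2\le C_TTd\delta_1$. Hence \eqref{ODE} and Minkowski's inequality give (a) with $\pi=\delta_0$. Conversely, (d) with $\rho=\delta_z$ and a large time gives \eqref{ODE}.
\end{proof}

\begin{rem}\label{tens}
Hypercontractivity is preserved by tensor products, by Minkowski's integral inequality; see for instance \cite[Section 3.3.1]{HKMR}. Moreover, $N$ independent copies of \eqref{SDE} satisfy {\bf(A)} with the same constants. So if (a) holds for $P_t$, then (b)--(d) and \eqref{Tal} hold for $P_t^{\otimes N}$ and $\mu^{\otimes N}$, with constants independent of $N$.
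\end{rem}

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, statements (ii)--(iv), and (v) for constant $\sigma$, are equivalent under {\bf(C1)}. It remains to relate them to (i). Below, constants never depend on $N$ or on the initial law, and may change from line to line.

\begin{lem}\label{conv}
Under {\bf(C1)}, statement (iv) implies (i), with the same $c$ and $\lambda$.
\end{lem}

\begin{proof}
Let $\bar Z$ consist of $N$ independent solutions of \eqref{MV} with initial law $m\in\PP_2$. As in \cite{Sz}, estimate \eqref{comp} gives
\[\frac1N\W_2\big((P_t^N)^*m^{\otimes N},(S_tm)^{\otimes N}\big)^2\le C_tK_I^2\int_0^t\E\W_2(L_{\bar Z_s},S_sm)^2\dd s.\]
The right side tends to $0$, by the law of large numbers in $\PP_2$ and dominated convergence.

Put $a(m)=\limsup_NN^{-1/2}\W_2(m^{\otimes N},\mu^N)$. If $c\e^{-\lambda t}\le\frac12$, then (iv) gives
\[\W_2(m^{\otimes N},\mu^N)\le2\W_2\big(m^{\otimes N},(P_t^N)^*m^{\otimes N}\big),\]
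so that $a(m)\le2\W_2(m,S_tm)<\infty$. In the same way, $a(S_tm)\le c\e^{-\lambda t}a(m)$ for all $t\ge0$. Since $\W_2(m^{\otimes N},m'^{\otimes N})=\sqrt N\,\W_2(m,m')$, we also have
\[|a(m)-a(m')|\le\W_2(m,m')\le a(m)+a(m').\]
Hence $S_t\delta_0$ is Cauchy in $\PP_2$ as $t\to\infty$, and its limit $\nu$ satisfies $a(\nu)=0$. Then $a(m)=\W_2(m,\nu)$ for every $m$, and \eqref{E} follows.
\end{proof}

\begin{lem}\label{samp}
Under {\bf(C1)} and {\bf(C2)}, any independent square integrable $\xi^1,\dots,\xi^N$ satisfy
\[\sum_{i=1}^N\E|\Theta(\xi^i,L_\xi)-\Theta(\xi^i,\E L_\xi)|^2\le C(1+v(\xi))^2,\]
where $C$ depends only on $K_I$ and $K_S$.
\end{lem}

\begin{proof}
Let $\xi_{(i)}$ be obtained from $\xi$ by replacing $\xi^i$ with an independent copy $\hat\xi^i$. For all $z$,
\begin{equation}\label{swap}
|\Theta(z,L_\xi)-\Theta(z,L_{\xi_{(i)}})|\le K_I|\xi^i-\hat\xi^i|/N.
\end{equation}
By the Efron--Stein inequality, the variance of $\Theta(z,L_\xi)$ is at most $K_I^2v(\xi)/N$. Together with \eqref{bias}, this gives $\E|\Theta(z,L_\xi)-\Theta(z,\E L_\xi)|^2\le C(1+v(\xi))^2/N$ for each fixed $z$. Now $\xi_{(i)}$ has the law of $\xi$ and is independent of $\xi^i$. So the same bound holds for $\E|\Theta(\xi^i,L_{\xi_{(i)}})-\Theta(\xi^i,\E L_\xi)|^2$. Use \eqref{swap} with $z=\xi^i$ and sum over $i$.
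\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (i); in particular $\nu$ is stationary. We prove \eqref{def} for $P_t^N$ with $\pi=\nu^{\otimes N}$ and with $T,\theta,D$ independent of $N$. Theorem \ref{T1} and Lemma \ref{conv} then give all the assertions. Let $\bar P_t$ be the semigroup of \eqref{SDE} with the frozen coefficients $\Theta(\cdot,\nu)$. It leaves $\nu$ invariant. Put $r(z)=\W_2(\delta_z,\nu)\le|z|+\|\nu\|_2$.

\medskip
{\bf Step 1: The frozen equation is hypercontractive.} For $\vv\in(0,1)$ let $m=(1-\vv)\nu+\vv\delta_z$. Then $\W_2(m,\nu)\le\sqrt\vv\,r(z)$ and $\bar P_s^*m=(1-\vv)\nu+\vv\bar P_s^*\delta_z$. By \eqref{comp},
\[\W_1(\bar P_s^*m,\nu)\le\vv\,\W_1(\bar P_s^*\delta_z,\nu)\le C_t\vv\,r(z),\qquad s\le t.\]
Couple the nonlinear and the frozen equation, both started from $m$, by the same noise. By {\bf(C2)}, their coefficients differ by at most $K_I\W_2(S_sm,\bar P_s^*m)+K_I\W_1(\bar P_s^*m,\nu)$. So \eqref{comp} and Gronwall's lemma give $\W_2(S_tm,\bar P_t^*m)\le C_t\vv r(z)$. With \eqref{E}, we get
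\[\sqrt\vv\,\|\bar P_t^*\delta_z\|_2\le\|\bar P_t^*m\|_2\le\|\nu\|_2+c\e^{-\lambda t}\sqrt\vv\,r(z)+C_t\vv\,r(z).\]
Choose $t$ and then $\vv$ such that $c\e^{-\lambda t}+C_t\sqrt\vv\le\frac12$. Then $\|\bar P_t^*\delta_z\|_2\le\frac12|z|+C$ for all $z$, and Minkowski's inequality gives (a) for $\bar P_t$ with $\pi=\delta_0$. Thus Theorem \ref{T1} and Remark \ref{tens} apply to $\bar P_t$.

\medskip
{\bf Step 2: Comparison with conditionally independent particles.} Let $Z$ solve \eqref{PS} with a square integrable initial value, and put $m_t=S_tL_{Z_0}$. This is a random measure determined by $Z_0$. Let $\tilde Z^i$ start from $Z^i_0$ and solve the equation with coefficients $\Theta(\cdot,m_t)$ and noise $W^i$.

Given $Z_0$, the variables $\tilde Z^i_t$ are independent, and the average of their laws is $m_t$. Their conditional variances are at most $C_t$, whatever the value of $Z_0$. To see this, compare with the noiseless equation by \eqref{comp} and recall that $\sigma$ is bounded. We apply Lemma \ref{samp} conditionally on $Z_0$, and then \eqref{comp} to the system \eqref{PS}. This gives
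\begin{equation}\label{poc}
\|Z_t-\tilde Z_t\|\le C_t.
\end{equation}
Similarly, let $\xi$ have law $\nu^{\otimes N}$. Let $Z^\xi$ solve \eqref{PS} from $\xi$, and let $\bar Z^\xi$ be the $N$ frozen particles started from $\xi$ with the same noises. As $\bar Z^\xi_t$ has law $\nu^{\otimes N}$, Lemma \ref{samp} and \eqref{comp} give
\begin{equation}\label{poc2}
\|Z^\xi_t-\bar Z^\xi_t\|\le C_t.
\end{equation}

\medskip
{\bf Step 3: The flow smooths a sample of $\nu$.} We claim that for some $s>0$,
\begin{equation}\label{smooth}
\E\W_2(S_sL_\xi,\nu)^2\le C/N.
\end{equation}
The measure $\nu$ satisfies \eqref{Tal}, so it has Gaussian tails \cite{BG}. Choose $p\ge p_0$ such that $\nu(\e^{2C_0r^2/p})<\infty$. By (b) and Jensen's inequality, $\|\bar P_{t_1}\|_{q\to2q}\le1$ for all $q\ge2$. Hence $\|\bar P_{s-1}\|_{2\to p}\le1$ for some $s>1$. Take logarithms in \eqref{har} and integrate one variable against $\nu$. For bounded $f\ge0$ this yields
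\[\bar P_sf(z)\le\|\bar P_{s-1}f\|_{L^p(\nu)}\e^{C_0r(z)^2/p}\le\|f\|_{L^2(\nu)}\e^{C_0r(z)^2/p}.\]
So $\bar P_s^*\delta_z$ has a density $k_z$ with respect to $\nu$, with $\int\|k_z\|_{L^2(\nu)}^2\nu(\dd z)<\infty$ and $\int k_z\,\nu(\dd z)=1$. By \eqref{Tal}, the bound $\Ent_\nu(h)\le\|h-1\|_{L^2(\nu)}^2$ for densities $h$, and independence,
\[\E\W_2(\bar P_s^*L_\xi,\nu)^2\le C\,\E\Big\|\frac1N\sum_{j=1}^N(k_{\xi^j}-1)\Big\|_{L^2(\nu)}^2\le\frac CN.\]
Let $\tilde Z^\xi$ be the process of Step 2 for $Z_0=\xi$. Given $\xi$, the pair $(\tilde Z_s^{\xi,i},\bar Z_s^{\xi,i})$ with a uniformly chosen index $i$ is a coupling of $S_sL_\xi$ and $\bar P_s^*L_\xi$. By \eqref{poc} and \eqref{poc2},
\[\E\W_2(S_sL_\xi,\bar P_s^*L_\xi)^2\le\frac1N\|\tilde Z_s^\xi-\bar Z_s^\xi\|^2\le\frac CN.\]
This proves \eqref{smooth}.

\medskip
{\bf Step 4: Contraction up to a bounded error.} Let $\rho\in\PP_2(\R^{2dN})$ and $w=\W_2(\rho,\nu^{\otimes N})$. Let $(Z_0,\xi)$ be an optimal coupling, independent of the noise. By \eqref{comp} and Gronwall's lemma, $S_s$ is Lipschitz for $\W_2$. Also $\W_2(L_{Z_0},L_\xi)\le|Z_0-\xi|/\sqrt N$. So \eqref{smooth} gives $N\,\E\W_2(m_s,\nu)^2\le C(1+w)^2$. Applying \eqref{E} to the random measure $m_s$, we obtain
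\begin{equation}\label{mt}
N\,\E\W_2(m_t,\nu)^2\le C\e^{-2\lambda t}(1+w)^2,\qquad t\ge s.
\end{equation}

By Step 1, fix $\tau\ge s$ such that, for every $N$, the frozen product semigroup at time $\tau$ divides the $\W_2$-distance to $\nu^{\otimes N}$ by at least two. Put $a_k=\W_2(\mathscr L_{\tilde Z_{k\tau}},\nu^{\otimes N})$. By \eqref{poc}, \eqref{comp} and \eqref{poc2},
\[a_1\le\|\tilde Z_\tau-Z_\tau\|+\|Z_\tau-Z^\xi_\tau\|+\|Z^\xi_\tau-\bar Z^\xi_\tau\|\le C(1+w).\]
On $[k\tau,(k+1)\tau]$, compare $\tilde Z$ with the frozen particles started from $\tilde Z_{k\tau}$. The error term in \eqref{comp} satisfies $|G_t|^2\le NK_I^2\W_2(m_t,\nu)^2$. Therefore \eqref{mt} gives
\[a_{k+1}\le\tfrac12a_k+C\e^{-\lambda k\tau}(1+w),\qquad k\ge1,\]
with $C$ independent of $k$. Hence there is $k$, independent of $N$ and $\rho$, such that $a_k\le\frac12(1+w)$. With $T=k\tau$, a last use of \eqref{poc} yields
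\[\W_2((P_T^N)^*\rho,\nu^{\otimes N})\le\tfrac12\W_2(\rho,\nu^{\otimes N})+\tfrac12+C_T.\]
This is \eqref{def}, uniformly in $N$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Without \eqref{bias}, the measure $\nu^{\otimes N}$ may be too far from $\mu^N$. Following \cite{HKMR}, we center instead at the stationary law of an averaged equation. We assume $K_I\le1$, and constants depend only on the parameters listed in the theorem.

\medskip
{\bf Step 1: The reference measure.} Let $\eta=\min\{1,\sqrt{\delta_2}/2\}$. Let $\mathscr K$ be the class of $K_b$-Lipschitz coefficients $\Theta'$ with $\sup_z|\Theta'(z)-\Theta(z,\delta_0)|\le\eta$. They satisfy {\bf(A)} with common constants. By \eqref{comp} and \eqref{ODE}, they also satisfy (a) with $\pi=\delta_0$ and common constants. By Theorem \ref{T1} and Remark \ref{tens}, there exist $M,C$ and $\tau\ge1$ such that for every $\Theta'\in\mathscr K$:
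\begin{itemize}
\item the invariant measure lies in $B_M=\{m:\|m\|_2\le M\}$, and its tensor powers satisfy \eqref{Tal} with constant $C$;
\item every tensor power of the semigroup at time $\tau$ divides the $\W_2$-distance to its invariant measure by at least four.
\end{itemize}
Define $\Theta_N(z,m)=\int\Theta(z,L_\xi)\,m^{\otimes N}(\dd\xi)$. It obeys the Lipschitz bound in {\bf(C1)}, and $\Theta_N(z,\delta_0)=\Theta(z,\delta_0)$. If $K_IM\le\eta$, then $\Theta_N(\cdot,m)\in\mathscr K$ for all $m\in B_M$. Let $\Gamma(m)\in B_M$ be the corresponding invariant measure. Run the equations for $m$ and $m'$ from $\Gamma(m')$ up to time $\tau$. By \eqref{comp},
\[\W_2(\Gamma(m),\Gamma(m'))\le\tfrac14\W_2(\Gamma(m),\Gamma(m'))+CK_I\W_2(m,m').\]
So for small $K_I$, the map $\Gamma$ has a fixed point $\nu_N\in B_M$. Put $\pi=\nu_N^{\otimes N}$.

\medskip
{\bf Step 2: Fluctuations of the coefficients.} For $z\in\R^{2d}$ and $\xi\in\R^{2dN}$, let $h(z,\xi)=\Theta(z,L_\xi)-\Theta_N(z,\nu_N)$, and set $G(\xi)=(h(\xi^i,\xi))_{1\le i\le N}$. For fixed $z$, the function $h(z,\cdot)$ is centered under $\pi$ and $K_I/\sqrt N$-Lipschitz. With $\xi$ of law $\pi$ and the notation of Lemma \ref{samp},
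\[\sqrt N|h(\xi^i,\xi)|\le\sqrt N|h(\xi^i,\xi_{(i)})|+K_I|\xi^i-\hat\xi^i|,\]
and $\xi_{(i)}$ is independent of $\xi^i$. Under \eqref{Tal}, every centered $1$-Lipschitz function $\phi$ satisfies $\pi(\e^{t\phi})\le\e^{C_{\rm Tal}t^2/4}$ for $t\in\R$ \cite{BG}. We apply this to each coordinate of $h(z,\cdot)$ and of $\xi^i$. It gives $a>0$ such that $\E\exp(aN|h(\xi^i,\xi)|^2/K_I^2)\le2$ for each $i$. By convexity, $\pi(\exp(a|G|^2/K_I^2))\le2$. Then \eqref{DV} gives
\begin{equation}\label{G}
\rho(|G|^2)\le CK_I^2\big(1+\Ent(\rho|\pi)\big),\qquad\rho\in\PP.
\end{equation}

\medskip
{\bf Step 3: Conclusion.} Let $w=\W_2(\rho,\pi)$. Let $\bar Z$ be the system of $N$ non-interacting particles with coefficients $\Theta_N(\cdot,\nu_N)$ and initial law $\rho$. We have two bounds for $t\in(0,\tau]$. First, \eqref{G}, \eqref{loghar} and the monotonicity of entropy give
\[\|G(\bar Z_t)\|^2\le CK_I^2(1+t^{-3})(1+w^2).\]
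Second, $G$ is $(2K_b+1)$-Lipschitz and $\pi(|G|^2)\le C$, so \eqref{comp} gives $\|G(\bar Z_t)\|^2\le C(1+w^2)$. Use the second bound for $t\le K_I^{2/3}$ and the first for larger $t$. Then
\[\int_0^\tau\|G(\bar Z_t)\|^2\dd t\le CK_I^{2/3}(1+w^2).\]
The process $\bar Z$ solves \eqref{PS} up to the error $-G(\bar Z_t)$ in the coefficients. So by \eqref{comp},
\[\W_2((P_\tau^N)^*\rho,\pi)\le\tfrac14w+CK_I^{1/3}(1+w).\]
For small $K_I$ this is \eqref{def}, uniformly in $N$. Theorem \ref{T1} and Lemma \ref{conv} finish the proof. \qed

\subsection{Proofs for the examples and the gradient case}

\begin{proof}[Proof of Example \ref{E1}]
Assumptions {\bf(C1)} and {\bf(C2)} hold, so it suffices to check (i). The condition on $F$ forces $F(0)=0$. Hence $\nu\propto\e^{-V(x)-|y|^2/2}$ is stationary, and the frozen equation is the usual Langevin equation. For small $\vv$ and large $C$, the function $V+|y|^2/2+\vv\la x,y\ra+C$ is as in Remark \ref{R1}. So Corollary \ref{C1} applies to the frozen semigroup $\bar P_t$. Write $m_t=S_tm$, $w_t=\W_2(m_t,\nu)$, $\bar y_t=\bar y(m_t)$ and $F_t=F(\bar y_t)$. Note that $|\bar y_t|\le w_t\le C_tw_0$.

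By Girsanov's theorem, the nonlinear process on $[0,1]$ has entropy at most $Cw_0^2$ relative to the frozen process with the same initial law. For regular $g$, the formula \eqref{DV}, applied conditionally on $Z_0$, and \eqref{har} give
\[m_1(\log g)\le Cw_0^2+p_0\int\log\bar P_1g^{1/p_0}\,\dd m\le Cw_0^2+\log\nu(g).\]
Thus $\Ent(m_1|\nu)\le Cw_0^2$.

Next we bound the entropy production. Let $\mathbb Q$ and $\mathbb P$ be the laws on $[1,t]$ of the nonlinear process and of the stationary frozen process. Then
\[\Ent(\mathbb Q|\mathbb P)=\Ent(m_1|\nu)+\frac1{4\gamma}\int_1^t|F_s|^2\dd s.\]
Define $B$ by $\sqrt{2\gamma}\,\dd B=\dd Y+(\nabla V(X)-\gamma Y)\dd s$. The law $\mathbb P$ is invariant under reversal of time and velocities. So under $\mathbb P$, the increments of $B$ are Brownian and independent of $Z_t$. Under $\mathbb Q$, the mean drift of $B$ is $h_s=(F_s-2\gamma\bar y_s)/\sqrt{2\gamma}$. Testing \eqref{DV} with $\int_1^t\la h_s,\dd B_s\ra$ gives $\Ent(\mathbb Q|\mathbb P)\ge\frac12\int_1^t|h_s|^2\dd s$. Expanding the square,
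\[(\gamma-\kappa)\int_1^t|\bar y_s|^2\dd s\le\int_1^t\big(\gamma|\bar y_s|^2-\la F_s,\bar y_s\ra\big)\dd s\le\Ent(m_1|\nu).\]
Therefore $\int_0^\infty|\bar y_s|^2\dd s\le Cw_0^2$.

By (d) for $\bar P_t$ and \eqref{comp}, for a large fixed $\tau$,
\[w_{(k+1)\tau}^2\le\tfrac12w_{k\tau}^2+C\int_{k\tau}^{(k+1)\tau}|\bar y_s|^2\dd s.\]
Summing gives $\sum_kw_{k\tau}^2\le C_1w_0^2$, with $C_1$ independent of $m$. The same bound started at time $k\tau$ gives $w_{j\tau}^2\le C_1w_{k\tau}^2$ for $k\le j$. Hence $(j+1)w_{j\tau}^2\le C_1^2w_0^2$. Taking $j$ large and iterating, we obtain \eqref{E}.
\end{proof}

\begin{proof}[Proof of Example \ref{E2}]
The functionals $r$ and $\bar x_1$ are $\W_1$-Lipschitz, hence so is $F$. The interaction does not depend on $z$, so the centered translate of $S_tm$ follows the linear Langevin equation. Its $\W_2$-distance to $\nu$ is therefore at most $C\e^{-t/2}\W_2(m,\nu)$. The mean of $S_tm$ solves a stable linear equation with a forcing bounded by $r(S_tm)$. This gives (i).

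Suppose that one of (ii)--(v) holds. By Theorem \ref{T1}, $\mu^N$ is unique and satisfies \eqref{Tal} uniformly in $N$. By uniqueness it is symmetric under $z\mapsto-z$. So the linear functions
\[q=N^{-1/2}\sum_ix_1^i,\qquad\zeta=N^{-1/2}\sum_i(y^i_1+2x_1^i)\]
are centered, and their moments under $\mu^N$ are bounded in $N$. Since $\nu$ has a bounded density, $r(L_z)\ge c_0N^{-1/(2d)}\ge c_0N^{-1/4}$ for all $z$ and some $c_0>0$. Along \eqref{PS}, for a standard Brownian motion $B$,
\[\dd\zeta=(\zeta+\epsilon)\,\dd t+\sqrt2\,\dd B,\qquad\epsilon=\sqrt NF(L_Z)-3q,\qquad|\epsilon|\le\frac{9q^2}{\sqrt N\,r(L_Z)}\le CN^{-1/4}q^2.\]
Stationarity of $\zeta^2$ gives $0=\mu^N(\zeta^2)+\mu^N(\zeta\epsilon)+1\ge1-CN^{-1/4}$. This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $\sigma=\sqrt2\,I_d$ in the first order system. Then {\bf(C1)} and {\bf(C2)} hold, and the Gibbs measure is invariant for the particles. It suffices to check (i). Put $m_t=S_tm$, $w_t=\W_2(m_t,\nu)$ and $f_t=\mathscr F(m_t)-\mathscr F(\nu)$.

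As the Hessians are bounded, $\mathscr F$ is lower semicontinuous on $\PP_2$ and $(-\ell)$-convex along generalized geodesics for some $\ell\ge0$, and $S_t$ is its gradient flow. We use the following facts from \cite[Chapter 11]{AGS}. The curve $m_t$ is locally absolutely continuous for $t>0$, with speed $\mathscr I(m_t)^{1/2}$, and for a.e.\ $t>0$,
\[f_t'=-\mathscr I(m_t),\qquad\frac12\frac{\dd}{\dd t}w_t^2+f_t\le\frac\ell2w_t^2.\]
Integrating the second relation over $[0,1]$ gives $f_1\le Cw_0^2$. The first relation and the P\L\ inequality give $f_t\le\e^{-2\lambda(t-1)}f_1$ for $t\ge1$. As in \cite{OV}, they also give
\[\int_t^\infty\mathscr I(m_s)^{1/2}\dd s\le\sqrt{2f_t/\lambda}.\]
So $m_t$ converges in $\PP_2$ to a minimizer of $\mathscr F$, which must be $\nu$. Hence $w_t\le\sqrt{2f_t/\lambda}\le C\e^{-\lambda t}w_0$ for $t\ge1$. For $t\le1$ we have $w_t\le Cw_0$. This is \eqref{E}.
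\end{proof}

\end{document}
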